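\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{On integral cohomology of weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R18, 14M10, 14F45, 55N91}
\keywords{orbifold, weighted complete intersection, circle action, torsion, cohomology ring}

\begin{abstract}
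We compute the integral cohomology groups of every quasi-smooth complete intersection in a weighted projective space, by a closed formula in the weights and degrees. No torsion occurs above the middle degree. The rest of the torsion is governed by the primitive Betti numbers of the isotropy strata, and by one further integer for each prime. This gives a necessary and sufficient condition for the cohomology to be torsion free and concentrated in even degrees. We also extend Kawasaki's description of the cup product to these orbifolds, modulo torsion and away from the middle degree, and find the determinant of the middle intersection form.
\end{abstract}

\maketitle

\section{Introduction}

With rational coefficients, the singular cohomology of a compact orbifold behaves much like that of a manifold. With integer coefficients it is affected by the isotropy groups, and it is known completely for few families. The standard example is Kawasaki's computation for weighted projective spaces \cite{Ka}. There the groups are those of ordinary projective space, and the weights appear only in the cup product.

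Bahri, Notbohm, Sarkar and Song \cite{BNSS} asked for conditions which can be checked on a given orbifold and which force its cohomology into even degrees. Continuing \cite{BSS}, they found sufficient conditions, one prime at a time, for orbifolds assembled from even dimensional quotients of discs by finite groups. Kuwata, Masuda and Zeng \cite{KMZ} used fixed point theory to obtain a necessary condition for torus orbifolds.

In algebraic geometry, the nearest relatives of weighted projective spaces are their quasi-smooth complete intersections. They are a main source of Fano and Calabi--Yau orbifolds \cite{IF}, and in general they have no decomposition into even cells. Their rational cohomology is classical \cite{Do, Di}. Over $\Z$, both Poincar\'e duality and the Lefschetz hyperplane theorem can fail. Raukh \cite{Rau} gives an integral analogue of the latter for hypersurfaces, aimed at the intersection form on $H^2$ of smooth Fano hypersurfaces. We know of no general computation of the integral groups. This paper provides one, for all weights, degrees and codimensions.

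Let $f_1,\dots,f_c$ be weighted homogeneous polynomials of positive degrees $d_1,\dots,d_c$ in $n>c$ variables of positive weights $w_1,\dots,w_n$. We assume that their differentials are independent at each nonzero common zero. Their zero set
\[
X\subseteq\PP(w_1,\dots,w_n)
\]
is then a \emph{quasi-smooth weighted complete intersection} of dimension $N=n-c-1$. We do not assume that it is well formed. Its Betti numbers are those of $\C P^N$, except that the $N$-th is larger by an integer $b(X)\geq0$, the \emph{primitive Betti number}.

For $q\geq1$, let $X(q)\subseteq X$ be the locus where all variables of weight not divisible by $q$ vanish, and put
\[
N(q)=\#\{i : q\mid w_i\}-\#\{l : q\mid d_l\}-1 .
\]
The \emph{stratum} $X(q)$ is empty if $N(q)<0$. Otherwise it is a quasi-smooth weighted complete intersection of dimension $N(q)$. Given a prime $p$, let $J\geq 0$ be the largest $j$ with $X(p^j)\neq\emptyset$, and write
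\[
N_j=N(p^j),\qquad b_j=b\big(X(p^j)\big)\ \ (j\leq J),\qquad a=-\sum_{j>J}(N_j+1).
\]
Thus $a\geq 0$ is the total excess of equations over variables on the empty strata. All these numbers are explicit in the weights and degrees; see Subsection \ref{sub_betti}.

\begin{theorem}\label{thm_main}
The group $H^\ell(X;\Z)$ is torsion free for $\ell>N$. For $\ell\leq N$ and a prime $p$, put
\begin{align*}
I_\ell&=\{\,j : 1\leq j\leq J,\ N_j\leq \ell-2\,\},\\
e_r&=\#\{\,j\in I_\ell : N_j\equiv \ell-1 \ (\mathrm{mod}\ 2),\ b_j\geq r\,\}.
\end{align*}
If $\ell$ is even, the $p$-torsion subgroup of $H^\ell(X;\Z)$ is $\bigoplus_{r\geq1}\Z/p^{e_r}$. If $\ell=2k+1$, it is
\[
\Z/p^{\min(e_1+a,\,\sigma_k)}\oplus\bigoplus_{r\geq2}\Z/p^{e_r},
\qquad
\sigma_k=\sum_{j\in I_{2k+1}}\Big(\min(k,N_j+1)-\big\lceil N_j/2\big\rceil\Big).
\]
\end{theorem}

For this class of orbifolds, the question of \cite{BNSS} therefore has an exact answer.

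\begin{theorem}\label{thm_crit}
The group $H^*(X;\Z)$ has no $p$-torsion if and only if both of the following hold.
\begin{enumerate}
\item $b_j=0$ for every nonempty stratum $X(p^j)$ of codimension at least $3$.
\item Either $a=0$, or no nonempty stratum $X(p^j)$ has codimension at least $4$.
\end{enumerate}
It is torsion free and concentrated in even degrees if and only if these conditions hold for every $p$ and, when $N$ is odd, $b(X)=0$.
\end{theorem}

Let $u\in H^2(X;\Q)$ be the class of $\mathcal O(1)$. For $0\leq k\leq N$, define a positive rational number $\lambda_k$ by
\[
\big(H^{2k}(X;\Z)/\Tors\big)\cap\Q u^k=\Z\,\lambda_ku^k .
\]
The classes $\lambda_ku^k$ generate the cohomology modulo torsion outside degree $N$. So the $\lambda_k$ determine the products among these generators. We write $v_p$ for the $p$-adic valuation.

\begin{theorem}\label{thm_ring}
Put $\beta_k=\sum_{j\geq1}\min(k,N_j+1)$, where the sum includes the empty strata.
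\begin{enumerate}
\item If $2k>N$, then $v_p(\lambda_k)=\beta_k$. If $2k\leq N$, then
\[
v_p(\lambda_k)=\max\Big(\beta_k,\ \sum_{j=1}^J\min\big(k,\lfloor N_j/2\rfloor+1\big)\Big).
\]
\item Let $N\geq1$, and let $\Delta$ be the determinant of the cup product pairing on $H^N(X;\Z)/\Tors$. With sums over those $1\leq j\leq J$ for which $N_j<N$,
\[
v_p(\Delta)=\begin{cases}
\sum_{N_j\ \mathrm{odd}}b_j& N\text{ odd},\\[2pt]
\sum_{N_j\ \mathrm{even}}b_j+\sum_j\min(N_j+1,\,N-N_j-1)& N\text{ even}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

For $c=0$ these statements reduce to Kawasaki's theorem. We do not determine the products involving torsion classes, nor the isometry class of the middle form.

The proofs use the localization theorem for circle actions in its standard form \cite{AP}. The pattern of the exponents $e_r$ is that of the algorithm which Orlik \cite{Or} proposed for the torsion of a different space, the link of a weighted homogeneous singularity. See Randell \cite{Ran} for Brieskorn complete intersections, and Hertling and Mase \cite{HM} for invertible polynomials. We do not use those results. Proposition \ref{prop_D} is the form of that pattern which we need, and we prove it directly. The main work is to pass from the link to $X$, where each degree sees a different set of strata.

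Section \ref{sec_links} sets up the Borel cohomology of the link. Theorems \ref{thm_main} and \ref{thm_crit} are proved in Section \ref{sec_groups}. Section \ref{sec_app} makes the formula explicit and gives examples. The paper ends with the proof of Theorem \ref{thm_ring} in Section \ref{sec_ring}.

\section{Weighted complete intersections and their links}\label{sec_links}

Let the circle $T$ act on $V=\C^n$ with weights $w_i$ and on $W=\C^c$ with weights $d_l$. The map $f=(f_1,\dots,f_c)\colon V\to W$ is equivariant. Write $S(V)$ for the unit sphere and $L=f^{-1}(0)\cap S(V)$ for the \emph{link}, so that $X=L/T$.

The weighted radial vector field is tangent to $f^{-1}(0)$ and transverse to $S(V)$. Hence $0$ is a regular value of $f|_{S(V)}$, and $L$ is a closed oriented manifold of dimension $2N+1$. By Hamm's theorem \cite{Ha}, $L$ is $(N-1)$-connected. By Poincar\'e duality,
\begin{equation}\label{eq_hamm}
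\widetilde H^i(L)=0\ \text{ for } i\notin\{N,N+1,2N+1\},\qquad \widetilde H^N(L)\text{ is free}.
\end{equation}
In this section $b$ denotes the rank of $\widetilde H^N(L)$. Lemma \ref{lem_A} shows that $b=b(X)$.

Let $\mu_q\subset T$ be the subgroup of order $q$. The map $f$ restricts to $V^{\mu_q}\to W^{\mu_q}$, and the link of this restriction is $L^{\mu_q}$. At a point of $L^{\mu_q}$, the surjection $df$ is $\mu_q$-equivariant, so it is surjective on invariants. This proves what was said about $X(q)$ in the introduction.

From now on we fix $p$. \emph{Cohomology has coefficients in $R=\Z_{(p)}$ unless stated otherwise.} The set $L^{\mu_p}$ carries two circle actions. We write $L'$ for it with the action of $T$, and $L''$ for it with the action of $T/\mu_p\cong T$, that is, with weights and degrees divided by $p$. Objects attached to $L'$ and $L''$ carry the same primes. In particular $X'=X''=X(p)$.

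If $J\geq1$, both are links of dimension $2N_1+1$. The link $L'$ has the same $J$, $a$, $N_j$ and $b_j$ as $L$, for $j\geq1$. For $L''$ we have $J''=J-1$, $a''=a$, $N''_j=N_{j+1}$ and $b''_j=b_{j+1}$. Our inductions are on $J$, and pass from $L''$ to $L'$ to $L$.

\subsection{Borel cohomology}
Put $P=H^*(BT)=R[u]$. For a graded $P$-module $A$ write $\widehat A=A[u^{-1}]$. We regard $\widehat A$ as a pair of groups $\widehat A^{\ev}$, $\widehat A^{\od}$. We use three standard facts about finite $T$-CW complexes; see \cite{AP}.

\smallskip\noindent
(B1) If all isotropy groups in $Y\setminus Y_0$ are finite of order prime to $p$, then $H^*(Y/T,Y_0/T)\cong H^*_T(Y,Y_0)$. Over $\Q$, finiteness suffices. In particular, restriction from $Y$ to $Y^{\mu_p}$ becomes an isomorphism when $u$ is inverted.

\smallskip\noindent
(B2) There is the Gysin sequence
\[
\cdots\to H^{i+1}(Y)\xrightarrow{\ \partial\ }H_T^{i}(Y)\xrightarrow{\ u\ }H_T^{i+2}(Y)\to H^{i+2}(Y)\to\cdots .
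\]

\smallskip\noindent
(B3) Suppose that $\mu_p$ acts trivially on $Y$, and let $Y''$ be $Y$ with the action of $T/\mu_p$. There is a natural ring map $\pi^*\colon H_T^*(Y'')\to H^*_T(Y)$, compatible with the maps to $H^*(Y)$, such that
\[
\pi^*u=pu,\qquad \partial=p\,\pi^*\partial''.
\]
Indeed, $\partial$ is integration along the fibres of a circle bundle. The bundle for $Y$ is a fibrewise $p$-fold cover of the pullback of the bundle for $Y''$.

\subsection{An auxiliary space}
Consider the equivariant square
\[
\begin{array}{ccc}
S(V)\setminus L&\subset&S(V)\\
\downarrow{\scriptstyle f}&&\downarrow{\scriptstyle f}\\
W\setminus\{0\}&\subset&W .
\end{array}
\]
Let $Q$ be the mapping cone of the left vertical map, based at the cone point. If $c=0$, then $Q$ is a point. The space $Q$ has the equivariant homotopy type of a finite complex, its only $T$-fixed point is the base point, and $Q^{\mu_p}=Q'$. Let $C$ be the total cofibre of the square, and put
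\[
A^i=H^i_T(L),\qquad K^i=\widetilde H_T^{i+2c}(Q),\qquad M^i=\widetilde H_T^{i+2c+1}(C),\qquad D=\widehat K .
\]

The Thom class of $(W,W\setminus\{0\})$ pulls back to that of $L\subset S(V)$. So taking horizontal cofibres first gives an exact sequence
\begin{equation}\label{eq_one}
P^i\to A^i\to M^i\to P^{i+1}\to A^{i+1}.
\end{equation}
The cone of the right vertical map is the one point compactification $V^+$. So taking vertical cofibres first gives
\begin{equation}\label{eq_two}
P^{i-2N-2}\xrightarrow{\ \eta\ }K^i\to M^i\to P^{i-2N-1}\xrightarrow{\ \eta\ }K^{i+1},
\end{equation}
where $\eta\in K^{2N+2}$ is the pullback of the Thom class of $V$. Both sequences are compatible with $\pi^*$.

\begin{lemma}\label{lem_K}
\begin{enumerate}
\item $K^i=0$ for $i<N$, and $K^N\cong\widetilde H^N(L)$. The map $u\colon K^i\to K^{i+2}$ is surjective for $i=N$ and bijective for $i>N$. For $i>N$, the group $K^i$ is finite and equals $D^{\ev}$ or $D^{\od}$, according to the parity of $i$.
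\item Let $J\geq1$. In the parity of $N_1+1$, the groups $D'$ and $D''$ are isomorphic. In the parity of $N_1$, there are $t_1\geq\dots\geq t_{b_1}\geq0$ with
\[
D''\cong\bigoplus_{r=1}^{b_1}\Z/p^{t_r},\qquad D'\cong\bigoplus_{r=1}^{b_1}\Z/p^{t_r+1}.
\]
Moreover, for $i>N_1$ and $t\geq0$,
\begin{equation}\label{eq_inf}
\pi^*\big(p^t(K'')^i\big)=p^{\,t+\lfloor (i-N_1)/2\rfloor}(K')^i .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E^i=\widetilde H^{i+2c}(Q)$. The non-equivariant forms of \eqref{eq_one} and \eqref{eq_two} give $E^i\cong\widetil H^i(L)$ for $i\leq2N$, give $E^i=0$ for $i>2N+2$, and give an exact sequence
\[
0\to E^{2N+1}\to H^{2N+1}(L)\to R\to E^{2N+2}\to0 .
\]
Here $E^{2N+2}=\widetilde H^{2n}(Q)=0$, because $H^{2n-1}(S(V)\setminus L)=0$ and $c<n$. If $N\geq1$, then $L$ is connected, and so $E^{2N+1}=0$. By \eqref{eq_hamm}, the groups $E^i$ therefore vanish for $i\neq N,N+1$, and $E^N$ is free of rank $b$.

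The Gysin sequence now gives $K^i=0$ for $i<N$ and $K^N=E^N$. It shows that $u$ is bijective on $K^i$ for $i>N$, and that
\[
0\to K^{N+1}\to E^{N+1}\xrightarrow{\ \partial\ }E^N\xrightarrow{\ u\ }K^{N+2}\to0
\]
is exact. By (B1), $K\otimes\Q$ vanishes in high degrees. So $K^i$ is finite for $i>N$, and (1) follows. We also see that $K^{N+1}=\Tors E^{N+1}$ and $K^{N+2}=\coker\partial$.

Apply this to $L'$ and $L''$, which have the same groups $E^i$. The map $\pi^*$ is bijective in degrees $N_1$ and $N_1+1$, and $\partial'=p\,\partial''$ by (B3). The Smith normal form of $\partial''$ gives the first part of (2). The classes of degree $i>N_1$ are the multiples by $u^{\lfloor(i-N_1)/2\rfloor}$ of classes of degree $N_1$ or $N_1+1$. Since $\pi^*u=pu$, we obtain \eqref{eq_inf}.
\end{proof}

If $N\geq 1$, let $\omega\in A^{2N}$ be the image under $\partial$ of the orientation class of $L$.

\begin{lemma}\label{lem_A}
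\begin{enumerate}
\item For $i\leq2N$, the map $P^i\to A^i$ is injective and $A^i/P^i\cong K^i$. In particular, $A^i=P^i$ for $i<N$, and $A^N/P^N\cong\widetilde H^N(L)$ is free.
\item The map $u\colon A^i\to A^{i+2}$ is surjective for $i\geq N$. It is injective for $i>N$, unless $i=2N$. For $i>N$, the kernel of $A^i\to\widehat A$ is zero unless $i=2k\leq2N$. In that case it is $R\omega_k$, where $u^{N-k}\omega_k=\omega$. Up to a unit of $R$,
\begin{equation}\label{eq_deg}
\omega_k=p^{\sum_{j\geq1}(N_j+1)}\,u^k\quad\text{in }A^{2k}\otimes\Q .
\end{equation}
\item $\widehat A^{\od}\cong D^{\od}$ and $\widehat A^{\ev}/\langle1\rangle\cong D^{\ev}/\langle\eta\rangle$. The image of $\omega_k$ in $K^{2k}=D^{\ev}$ generates $\langle\eta\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the pushforward
\[
\iota_!\colon A^*\to H_T^{*+2c}(S(V))=P/\big(\textstyle\prod_i w_i\cdot u^n\big).
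\]
It sends $u^N$ to $\prod_l d_l\cdot u^{n-1}$, so $u^N\neq0$ in $A\otimes\Q$. Hence $P^i\to A^i$ is injective for $i\leq2N+1$. For $i\leq2N$ we get $A^i/P^i=M^i$ from \eqref{eq_one}, and $M^i=K^i$ from \eqref{eq_two}. Since $A\otimes\Q=H^*(X;\Q)$, this also recovers the Betti numbers of $X$.

(2) In degrees at least $N+2$, the cohomology of $L$ is at most one copy of $R$, in degree $2N+1$. The finite group $A^{2N+1}$ maps trivially to it. The Gysin sequence then gives everything but \eqref{eq_deg}. The map $\iota_!$ is an isomorphism on top non-equivariant cohomology, and commutes with $\partial$ up to sign. So $\iota_!\omega$ generates the kernel of $u$ in $H_T^{2n-2}(S(V))$, and equals $\prod_iw_i\cdot u^{n-1}$ up to a unit. As $A^{2N}\otimes\Q$ has dimension one, $\omega$ is rationally a unit multiple of $(\prod_iw_i/\prod_ld_l)\,u^N$. The valuation of this coefficient is $\sum_{j\geq1}(N_j+1)$.

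(3) Invert $u$ in \eqref{eq_one} and \eqref{eq_two}. The groups $\widehat A^{\od}$ and $D^{\od}$ are finite, and both become the torsion subgroup of $\widehat M^{\od}$. Both $\widehat A^{\ev}/\langle1\rangle$ and $D^{\ev}/\langle\eta\rangle$ become $\widehat M^{\ev}$. The kernel of $M^{2k}\to\widehat M^{\ev}$ is generated by $\omega_k$ in the first description, and by $\eta$ in the second.
\end{proof}

\section{Integral cohomology of weighted complete intersections}\label{sec_groups}

\subsection{The periodic groups}
We first compute $D$ together with the class $\eta$.

\begin{prop}\label{prop_D}
Let $g_r^{\ev}$, respectively $g_r^{\od}$, be the number of $1\leq j\leq J$ with $b_j\geq r$ and $N_j$ even, respectively odd. Then
\[
D^{\od}\cong\bigoplus_{r\geq1}\Z/p^{g^{\od}_r},\qquad
D^{\ev}\cong\Z/p^{g^{\ev}_1+a}\oplus\bigoplus_{r\geq2}\Z/p^{g^{\ev}_r}.
\]
The class $\eta$ generates $p^{\sigma}D^{\ev}$, where $\sigma=\sum_{j=1}^J(\lfloor N_j/2\rfloor+1)$. If $a>0$, then $b_j>0$ for every $1\leq j\leq J$ with $N_j$ even.
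\end{prop}

\begin{proof}
By (B1), restriction to $Q'=Q^{\mu_p}$ gives $D\cong D'$.

Suppose that $J=0$. Then $Q'$ is the cone of $S(V^{\mu_p})\to W^{\mu_p}\setminus\{0\}$. After inverting $u$, this map induces zero groups in odd degrees. In even degrees it induces a unital ring map
\[
R\Big/\prod_{p\mid d_l}d_l\longrightarrow R\Big/\prod_{p\mid w_i}w_i .
\]
This map is surjective, and its kernel is cyclic of order $p^a$. So $D^{\od}=0$ and $D^{\ev}\cong\Z/p^a$. Also $\widehat A=0$ by (B1), so $\eta$ generates $D^{\ev}$ by Lemma \ref{lem_A}(3).

Suppose that $J\geq1$. By induction the formulas hold for $D''$. Lemma \ref{lem_K}(2) raises the first $b_1$ exponents by one in the parity of $N_1$, and changes nothing else. This gives the formulas for $D'\cong D$. If $N_1$ is even and $a>0$, then $(D'')^{\ev}\neq0$, which forces $b_1>0$. The other $j$ are covered by induction.

The Thom class of $V$ restricts to that of $V^{\mu_p}$ times the Euler class of $V/V^{\mu_p}$. This Euler class is a unit times a power of $u$. So $\eta$ corresponds to a unit multiple of $\eta'$. Finally, $\eta'=\pi^*\eta''$ has degree $2N_1+2$. By \eqref{eq_inf}, it generates $p^{\sigma''+\lfloor N_1/2\rfloor+1}(D')^{\ev}$.
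\end{proof}

\subsection{Above the middle degree}

\begin{lemma}\label{lem_rho}
The restriction $\rho\colon A^i\to (A')^i$ is surjective for $i\geq N$. For $i>N$ it is injective, unless $i=2k$ with $N_1<k\leq N$. In that case its kernel is $R\omega_k$.
\end{lemma}

\begin{proof}
Surjectivity is clear if $L'$ is empty. It is also clear if $N_1=N$, since $L'$ is then a union of components of $L$. Assume that $0\leq N_1<N$.

The group $A^i$ maps onto the part of $\widehat A=\widehat{A'}$ of the same parity. By Lemma \ref{lem_A}(2) for $L'$, the cokernel of $\rho$ is zero, or else $i=2k\leq2N_1$ and the cokernel is generated by $\omega'_k$. Now $\omega'=p\,\pi^*\omega''$ by (B3), and $u^{N_1-k}\colon(A')^{2k}\to(A')^{2N_1}$ is bijective. So $\omega_k'$ is divisible by $p$ in $(A')^{2k}$. The cokernel vanishes by Nakayama's lemma.

For $i>N$, the kernel of $\rho$ lies in the kernel of $A^i\to\widehat A$, which is $0$ or $R\omega_k$. If $k>N_1$, then $(A')^{2k}$ injects into $\widehat A$, so $\rho(\omega_k)=0$. If $k\leq N_1$, then $\rho(\omega_k)$ is rationally nonzero by \eqref{eq_deg}.
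\end{proof}

\begin{prop}\label{prop_upper}
Let $i>N$. Then $H^i(X)=0$, unless $i=2k\leq2N$. In that case $H^{2k}(X)\cong R$, with a generator rationally equal to $p^{\beta_k}u^k$. If $k\leq N_1$, restriction gives $H^{2k}(X)\cong H^{2k}(X')$. If $k>N_1$, the image of $H^{2k}(X)$ in $A^{2k}$ is $R\omega_k$.
\end{prop}

\begin{proof}
By (B1) and Lemma \ref{lem_rho}, $H^i(X,X')\cong\ker(\rho\colon A^i\to(A')^i)$ for all $i>N$. The statement holds for $X'=X''$ by induction, or $X'$ is empty. Consider the exact sequence of the pair $(X,X')$. It shows that $H^i(X)=0$ if $i$ is odd or $i>2N$.

If $i=2k\leq2N_1$, the sequence gives $H^{2k}(X)\cong H^{2k}(X'')$. A generator of the latter is rationally $p^{\beta''_k}(pu)^k$, and $\beta_k''+k=\beta_k$.

If $i=2k$ and $N_1<k\leq N$, then $R\omega_k=H^{2k}(X,X')$ maps onto $H^{2k}(X)$. It does so injectively, because its further image in $A^{2k}$ is $R\omega_k$. Here $\beta_k=\sum_{j\geq1}(N_j+1)$, and \eqref{eq_deg} applies.
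\end{proof}

The next lemma locates the cohomology of $X$ inside Borel cohomology. Note that for $2k>N$ the sum $\sigma_k$ of Theorem \ref{thm_main} runs over all $1\leq j\leq J$.

\begin{lemma}\label{lem_G}
Let $2k>N$. Then
\[
A^{2k}\big/\big(P^{2k}+H^{2k}(X)\big)\cong D^{\ev}/p^{\sigma_k}D^{\ev}.
\]
If also $k\leq N$, the image of $H^{2k}(X)$ in $A^{2k}/P^{2k}=K^{2k}$ is $p^{\sigma_k}K^{2k}$.
\end{lemma}

\begin{proof}
Suppose that $k>N_1$. Then $\sigma_k$ is the number $\sigma$ of Proposition \ref{prop_D}. By Proposition \ref{prop_upper}, the image of $H^{2k}(X)$ is the kernel of the surjection $A^{2k}\to\widehat A^{\ev}$. Both claims follow from Lemma \ref{lem_A}(3) and Proposition \ref{prop_D}.

Suppose that $k\leq N_1$. It suffices to prove the second claim. By Lemma \ref{lem_rho} and Proposition \ref{prop_upper}, restriction identifies $A^{2k}$ with $(A')^{2k}$, and $H^{2k}(X)$ with $H^{2k}(X')$. So we may replace $L$ by $L'$. By induction, the image of $H^{2k}(X'')$ in $(K'')^{2k}$ is $p^{\sigma_k''}(K'')^{2k}$. By \eqref{eq_inf}, its image in $(K')^{2k}$ is $p^t(K')^{2k}$, where $t=\sigma''_k+k-\lceil N_1/2\rceil=\sigma_k$.
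\end{proof}

\subsection{Up to the middle degree}
Let $Z^i$ be the reduced cohomology, in degree $i+1$, of the mapping cone of $ET\times_TL\to X$. There is an exact sequence
\begin{equation}\label{eq_Z}
H^i(X)\to A^i\to Z^i\to H^{i+1}(X)\to A^{i+1}.
\end{equation}
By (B1), the groups $Z^i$ are finite, and restriction gives $Z\cong Z'$. In particular $Z=0$ if $J=0$. Let
\[
\phi^i\colon P^i\to A^i\to Z^i
\]
be the composite. Its kernel and cokernel are the same for $L$ and $L'$.

For $i\leq N$, the kernel of $H^{i+1}(X)\to A^{i+1}$ is exactly the torsion subgroup. Indeed, the kernel is finite. If $i<N$, then $A^{i+1}$ is torsion free by Lemma \ref{lem_A}(1). If $i=N$, then $H^{i+1}(X)$ is torsion free by Proposition \ref{prop_upper}. So \eqref{eq_Z} gives an exact sequence
\begin{equation}\label{eq_low}
H^i(X)\to A^i/P^i\to\coker\phi^i\to\Tors H^{i+1}(X)\to0\qquad(i\leq N).
\end{equation}

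\begin{prop}\label{prop_coker}
For every $i\geq0$, the group $\coker\phi^i$ is given by the formula of Theorem \ref{thm_main} with $\ell=i+1$.
\end{prop}

\begin{proof}
If $J=0$, both groups are zero. Let $J\geq1$, and replace $L$ by $L'$.

Suppose that $i\leq N_1$. The map $\pi^*$ compares the sequences \eqref{eq_low} for $L''$ and $L'$. It is the identity on the first and fourth terms. It is bijective on the second, which is $\widetilde H^i(L')$ in both cases. So it is bijective on $\coker\phi^i$. Since $1\notin I_{i+1}$, the formulas for $L''$ and $L'$ agree, and induction applies.

Suppose that $i>N_1$, so that $I_{i+1}=\{1,\dots,J\}$. The group $H^{i+1}(X')$ is torsion free. By \eqref{eq_Z},
\begin{equation}\label{eq_Zhigh}
Z^i\cong(A')^i/H^i(X').
\end{equation}
If $i$ is odd, this is $\widehat A^{\od}\cong D^{\od}$, and Proposition \ref{prop_D} gives the formula. If $i=2k$, Lemma \ref{lem_G} for $L'$ gives
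\[
\coker\phi^{2k}\cong D^{\ev}/p^{\sigma_k}D^{\ev}.
\]
Every term of $\sigma_k$ is nonnegative, and every term with $N_j$ even is positive. Hence $g_r^{\ev}\leq\sigma_k$ for all $r$, and only the first summand of $D^{\ev}$ can shrink in the quotient. This is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $\ell>N$, apply Proposition \ref{prop_upper} at every prime. For $1\leq\ell\leq N$ we have $A^{\ell-1}=P^{\ell-1}$. So \eqref{eq_low} gives $\Tors H^\ell(X)\cong\coker\phi^{\ell-1}$, and Proposition \ref{prop_coker} applies. The case $\ell=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
Suppose that $b_j>0$ and $0\leq N_j\leq N-3$. For $\ell=N_j+3$ we have $e_1\geq1$. If $\ell=2k+1$ is odd, we also have $\sigma_k\geq1$. So $H^\ell(X;\Z)$ has $p$-torsion, and (1) is necessary.

Assume (1). Then all $e_r$ vanish. The $p$-torsion consists of the groups $\Z/p^{\min(a,\sigma_k)}$ in the degrees $2k+1\leq N$. They vanish if $a=0$, so let $a>0$. By (1) and the last assertion of Proposition \ref{prop_D}, every nonempty stratum of codimension at least $3$ has odd dimension. In particular, only odd $N_j$ occur in these $\sigma_k$. The term of $\sigma_k$ belonging to an odd $N_j$ is positive exactly when $2k+1\geq N_j+4$. So there is $p$-torsion if and only if $N_j\leq N-4$ for some $j\leq J$.

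The last statement of the theorem follows from the Betti numbers of $X$.
\end{proof}

\section{Applications and Examples}\label{sec_app}

\subsection{The Betti numbers of the strata}\label{sub_betti}
For completeness we recall how the $b_j$ are found; compare \cite{Di}. Put $\epsilon(q)=0$ if $N(q)<0$. Otherwise let $\epsilon(q)$ be the coefficient of $z^{N(q)}$ in
\[
\prod_{q\mid w_i}\frac{1+w_iz}{w_i}\ \prod_{q\mid d_l}\frac{d_l}{1+d_lz}.
\]
This is the top Chern number of the orbifold $[L^{\mu_q}/T]$. By Satake's Gauss--Bonnet theorem \cite{Sa}, it is the Euler characteristic of $X(q)$ computed with each point weighted by the reciprocal of the order of its isotropy group. Let $\varphi$ be Euler's function. Since $\sum_{m\mid s}\varphi(m)=s$, we obtain
\[
N(q)+1+(-1)^{N(q)}\,b(X(q))=\chi(X(q))=\sum_{m\geq1}\varphi(m)\,\epsilon\big(\lcm(m,q)\big)
\]
for every nonempty stratum. The sum is finite. Thus Theorems \ref{thm_main}--\ref{thm_ring} require only arithmetic with the weights and degrees.

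\subsection{Low degrees}
By Theorem \ref{thm_main}, torsion occurs only in the degrees $3\leq\ell\leq N$. The first of these has a simple description.

\begin{corollary}
Let $N\geq3$. The $p$-torsion of $H^3(X;\Z)$ is $\bigoplus_{r\geq1}\Z/p^{e_r}$, where $e_r$ is the number of $j\geq1$ for which $X(p^j)$ is a finite set with more than $r$ points.
\end{corollary}

\begin{proof}
Here $\sigma_1$ is the number of strata $X(p^j)$ of dimension zero, so $e_1\leq\sigma_1$. If $a>0$, then $e_1=\sigma_1$ by Proposition \ref{prop_D}. In both cases $\min(e_1+a,\sigma_1)=e_1$.
\end{proof}

\begin{example}
A quasi-smooth Fano threefold of degree $6$ in $\PP(1,1,1,2,2)$ meets $\PP(2,2)$ in three points. The torsion in its cohomology is $(\Z/2)^2$, in degree $3$.

The only proper nonempty stratum of a quasi-smooth Calabi--Yau threefold of degree $8$ in $\PP(1,1,2,2,2)$ is a curve of genus $3$. Its cohomology is torsion free, but the pairing on $H^3$ has determinant $2^6$.
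\end{example}

\subsection{Higher degrees}

\begin{example}
Let $X$ be a quasi-smooth hypersurface of degree $2m$ in $\PP(1,\dots,1,2,2,2)$. For $p=2$ we have $J=1$ and $a=v_2(m)$. The stratum $X(2)$ is a plane curve of degree $m$, so $b_1=(m-1)(m-2)$. For odd $p$ we have $J=0$. Hence
\[
\Tors H^\ell(X;\Z)\cong\begin{cases}
(\Z/2)^{(m-1)(m-2)}&\ell\text{ even},\ 4\leq\ell\leq N,\\
\Z/\gcd(2,m)&\ell\text{ odd},\ 5\leq\ell\leq N,\\
0&\text{otherwise}.
\end{cases}
\]
For $m=2$ and $N\geq5$, the stratum is a conic, and yet there is torsion. So condition (2) of Theorem \ref{thm_crit} does not follow from condition (1).
\end{example}

\begin{example}
A weighted Grassmannian $\mathbf wGr(2,4)$ in the sense of \cite{CR, AM} is the quadric
\[
x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}=0,
\]
where $x_{ij}$ has weight $s+v_i+v_j$. Take $(v_1,v_2,v_3,v_4)=(0,2,1,1)$ and $s=2$. The weights are $4,4,3,3,5,5$, and the degree is $8$. The strata $X(2)=X(4)$ consist of two points, and $X(3)$ and $X(5)$ are lines. The only torsion is $H^3(X;\Z)\cong\Z/4$. This orbifold is built from even dimensional $\mathbf q$-cells, so the coprimality hypothesis of \cite[Theorem 1.2]{BNSS} cannot be omitted.
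\end{example}

\section{An extension to the cup product}\label{sec_ring}

In this section we prove Theorem \ref{thm_ring}. For $2k>N_1$, the group $p^{\sigma_k}D^{\ev}$ is cyclic, as we saw in the proof of Proposition \ref{prop_coker}. Its order is $p^{m_k}$, where
\[
m_k=\max(0,\ g_1^{\ev}+a-\sigma_k).
\]

\begin{lemma}\label{lem_order}
If $N<2k\leq2N$, then $u^k$ has order $p^{\beta_k+m_k}$ in $A^{2k}/H^{2k}(X)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the generator of $H^{2k}(X)$ from Proposition \ref{prop_upper}. By Lemma \ref{lem_G}, it has order $p^{m_k}$ modulo $P^{2k}$. So $P^{2k}\cap R\gamma$ is generated by $p^{m_k}\gamma$. This class lies in $P^{2k}$ and is rationally $p^{m_k+\beta_k}u^k$, so it equals $p^{m_k+\beta_k}u^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ring}(1)]
The case $2k>N$ is Proposition \ref{prop_upper}. Let $2k\leq N$. Since $A^{2k}/P^{2k}$ is torsion free, we have $R\lambda_ku^k=\ker\phi^{2k}$. If $J=0$ or $k=0$, then $v_p(\lambda_k)=0$, as claimed. Assume that $J\geq1$ and $k\geq1$.

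Suppose that $2k\leq N_1$. Then $\ker\phi^{2k}$ is the same for $L$ and $L'$, and $\lambda'_k=p^k\lambda_k''$. Passing from $L''$ to $L$ adds $k$ to both entries of the maximum, so induction applies.

Suppose that $2k>N_1$. We claim that
\begin{equation}\label{eq_lambda}
v_p(\lambda_k)=\beta_k+m_k .
\end{equation}
If $k\leq N_1$, this follows from \eqref{eq_Zhigh} and Lemma \ref{lem_order} for $L'$. If $k>N_1$, then \eqref{eq_Zhigh} and Proposition \ref{prop_upper} give
\[
Z^{2k}\cong\widehat A^{\ev}\cong A^{2N}/H^{2N}(X),
\]
with $u^k$ corresponding to $u^N$. Now apply Lemma \ref{lem_order} in degree $2N$, noting that $\beta_N=\beta_k$ and $m_N=m_k$.

We have $\beta_k=\sigma_k-a+\sum_{j=1}^J\lceil N_j/2\rceil$. So \eqref{eq_lambda} reads
\[
v_p(\lambda_k)=\max\Big(\beta_k,\ g_1^{\ev}+\sum_{j=1}^J\lceil N_j/2\rceil\Big).
\]
If $a>0$, then $g_1^{\ev}$ counts all even $N_j$. The second entry is then $\sum_{j=1}^J(\lfloor N_j/2\rfloor+1)$, which is the sum in the theorem because $2k>N_j$. If $a=0$, then $\beta_k$ is at least as large as both versions of the second entry.
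\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ring}(2)]
If $N_1=N$, then $L'=L$, and we may replace $L$ by $L''$ without changing $X$ or the formula. So assume that $N_1<N$. Then $H^{2N}(X)=R\omega$ by Proposition \ref{prop_upper}. Define a $\Q$-valued form on the free module $A^N$ by $xy=\langle x,y\rangle\,\omega$. Up to a unit, it extends the pairing on $H^N(X)/\Tors$. By \eqref{eq_Z}, the latter is a sublattice of index $|Z^N|$. Therefore, up to a unit,
\begin{equation}\label{eq_det}
\Delta=|Z^N|^2\det A^N .
\end{equation}

Let $\Pi=\partial H^{N+1}(L)$ be the kernel of $u$ on $A^N$. For $x\in A^N$, write $\bar x$ for its image in $H^N(L)=A^N/P^N$. The projection formula gives $x\cdot\partial y=\pm\partial(\bar xy)$. By Poincar\'e duality on $L$, the module $\Pi$ is orthogonal to $P^N$ and pairs perfectly with $A^N/P^N$. Since $u$ maps $A^N$ onto $A^{N+2}$,
\[
A^N/(P^N\oplus\Pi)\cong A^{N+2}/P^{N+2},
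\]
and this is $D^{\ev}$ or $D^{\od}$ according to the parity of $N$. Pairing $A^N$ against $P^N\oplus\Pi$, we find, up to units,
\[
\det A^N=\begin{cases}
|D^{\od}|^{-1}&N\text{ odd},\\
\langle u^k,u^k\rangle\,|D^{\ev}|^{-1}&N=2k.
\end{cases}
\]

If $N$ is odd, then $Z^N\cong D^{\od}$. So \eqref{eq_det} gives $v_p(\Delta)=v_p|D^{\od}|=\sum_{N_j\ \mathrm{odd}}b_j$.

Let $N=2k$. The image of $\phi^N$ has order $p^{\beta_k+m_k}$ by \eqref{eq_lambda}, which also holds when $J=0$. Its cokernel has order $|D^{\ev}|/p^{m_k}$. Hence $|Z^N|=p^{\beta_k}|D^{\ev}|$. By \eqref{eq_deg} and \eqref{eq_det},
\[
v_p(\Delta)=2\beta_k+v_p|D^{\ev}|-\sum_{j\geq1}(N_j+1).
\]
Here $v_p|D^{\ev}|=a+\sum_{N_j\ \mathrm{even}}b_j$ by Proposition \ref{prop_D}. The empty strata contribute $-2a+a+a=0$. Each nonempty stratum contributes, besides its share of the $b_j$, the amount
\[
2\min(k,N_j+1)-(N_j+1)=\min(N_j+1,\,N-N_j-1).\qedhere
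\]
\end{proof}

\end{document}
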